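\documentclass[11pt,leqno]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\St}{\mathbf{t}}
\newcommand{\id}{{\rm id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{On monotone infinite divisibility of normal and Student distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normal distributions are infinitely divisible for the classical, free and Boolean convolutions. This paper settles the remaining, monotone case: no normal distribution is monotonically infinitely divisible, and none even has a monotone convolution root of any order $n\ge2$. A general obstruction for light-tailed distributions is established, which also rules out monotone infinite divisibility for the gamma, lognormal and logistic distributions and for all semicircle and free Poisson distributions. We then give a sufficient condition that applies to heavier tails. The two methods meet in Student's family: the $t$-distribution with $\nu>0$ degrees of freedom is monotonically infinitely divisible if and only if $\nu\le4$.
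\end{abstract}

\section{Introduction}

Non-commutative probability has five natural notions of independence \cite{Mur03}. They give four essentially different convolutions of probability measures on $\R$: the classical, free, Boolean and monotone convolutions. The anti-monotone convolution is the monotone one with its factors exchanged.

For each of them, the infinitely divisible distributions are the limit laws of sums of independent, identically distributed terms in a triangular array. The classical statement goes back to Khintchine, and the free one is due to Bercovici and Pata \cite{BP00}. In the Boolean case every distribution is infinitely divisible \cite{SW97}. The monotone statement was proved very recently by Soong and Hasebe \cite{SH26}.

A recurring question is which distributions of classical probability belong to the non-commutative classes, and the normal distribution is the main test case. Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11} discovered that it is freely infinitely divisible. Hasebe, Sakuma and Thorbj{\o}rnsen \cite{HST19} showed that it is freely selfdecomposable. Hasebe, Noba, Sakuma and Ueda \cite{HNSU}, whose paper is the starting point of this one, showed that $N(0,1)$ is Boolean selfdecomposable. It also satisfies the criterion for monotone selfdecomposability of Franz, Hasebe and Schlei{\ss}inger \cite{FHS20}. For monotone convolution, however, selfdecomposability does not imply infinite divisibility. To our knowledge it has remained undecided whether the normal distribution is monotonically infinitely divisible.

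The difficulty is that monotone convolution has no linearizing transform. It corresponds to composition of holomorphic self-maps of the upper half-plane, and infinite divisibility means that a given map embeds in a continuous semigroup \cite{Mur00,Bel05}; see \cite{CDG} for recent work on this embedding problem. Positive examples are usually built from the generator of the semigroup, not from a given density. Some negative examples have been found by computing monotone cumulants. For instance, the centered semicircle law is excluded in \cite[Examples 6.12--6.14]{FHS20}, where numerical evidence is reported for arbitrary means.

This paper develops methods for both directions. Section 2 collects the analytic tools, including two Fatou coordinates at infinity. In Section 3 we show that every convolution root of a distribution with light analytic tails acts as a translation in both coordinates. This yields a general obstruction to monotone infinite divisibility (Theorem \ref{thm:obstruction}), which covers many classical distributions and confirms the prediction of \cite{FHS20} for semicircle laws. We also prove a sufficient condition that can be checked on the real line (Theorem \ref{thm:sufficient}). In Section 4 we prove that \emph{Student's distribution with $\nu$ degrees of freedom is monotonically infinitely divisible if and only if $\nu\le4$}, that is, exactly when its fourth moment is infinite (Theorem \ref{thm:student}). In Section 5 we prove that \emph{no normal distribution has a monotone convolution root of any order $n\ge2$} (Theorem \ref{thm:normal}).

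The negative results adapt ideas from the iteration of analytic germs with multiplier one. These are the non-embeddability theorems of Szekeres \cite{Sze64} and Baker \cite{Bak64}, and the comparison of Fatou coordinates due to \'Ecalle \cite{Eca75} and Voronin \cite{Vor81}; see \cite{AR95} for iterative roots in that setting. Those results do not apply directly, because our maps need not be analytic at the fixed point and their roots are given only on a half-plane.

\section{Preliminaries}

We first recall monotone convolution. We then construct the coordinates used in all of our negative results.

\subsection{Monotone convolution and analytic tools}

Let $\calP(\R)$ be the set of Borel probability measures on $\R$, and let $\C^\pm$ be the upper and lower half-planes. A measure is \emph{non-degenerate} if it is not a point mass. For $\mu\in\calP(\R)$ put
\[
G_\mu(z)=\int_\R\frac{\mu(\dd x)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\in\C^+.
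\]
A holomorphic map $F\colon\C^+\to\C^+$ equals some $F_\mu$ if and only if $F(iy)/(iy)\to1$ as $y\to\infty$. If $\mu$ is non-degenerate, then $\Im F_\mu(z)>\Im z$ (see \cite{Maa92,BV93}). In that case the iterates $F_\mu^{\circ j}$ tend to $\infty$ locally uniformly, by the Denjoy--Wolff theorem.

The \emph{monotone convolution} is defined by $F_{\mu\rhd\lambda}=F_\mu\circ F_\lambda$. We call $\lambda$ an \emph{$n$th root} of $\mu$ if $\lambda^{\rhd n}=\mu$. If $\mu$ has an $n$th root for every $n$, it is \emph{monotonically infinitely divisible}, and we write $\mu\in I(\rhd)$. The existence of an $n$th root is preserved by the dilations $x\mapsto cx$, $c\in\R\setminus\{0\}$.

By \cite[Proposition 2.2]{Maa92} and the Nevanlinna representation, $\mu$ has finite variance if and only if $y(\Im F_\mu(iy)-y)$ is bounded as $y\to\infty$. In this case
\begin{equation}\label{eq:maassen}
F_\mu(z)=z-m-\int_\R\frac{\tau(\dd s)}{z-s},
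\end{equation}
where $m$ is the mean and $\tau$ is a positive measure whose total mass is the variance.

\begin{lem}\label{lem:moments}
If $\mu$ has mean $m$ and variance $\sigma^2<\infty$, then an $n$th root $\lambda$ of $\mu$ has mean $m/n$ and variance $\sigma^2/n$.
\end{lem}
\begin{proof}
Since $\Im F_\lambda\le\Im F_\mu$, the variance of $\lambda$ is finite. By \eqref{eq:maassen}, $F_\lambda(z)=z-m_\lambda-(\sigma_\lambda^2+o(1))/z$ as $z\to\infty$ non-tangentially. Compose this expansion $n$ times.
\end{proof}

\subsection{Fatou coordinates at infinity}\label{sec:fatou}

Let $\mu$ have mean $m$ and variance $\sigma^2\in(0,\infty)$. Put $k=1$ if $m\ne0$ and $k=2$ if $m=0$. We consider the following condition on the tails.
\begin{enumerate}[label=\rm(T)]
\item\label{T} There are $r,\delta>0$ and $\epsilon\in(0,1)$ such that, on each half-line $\pm x>r$, the measure $\mu$ has a density (possibly zero) which extends holomorphically to $\{|z|>r,\ |\arg(\pm z)|<\delta\}$ and is $O(|z|^{-2k-1-\epsilon})$ there.
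\end{enumerate}
Assume \ref{T} and write $F=F_\mu$. After a reflection we may suppose that $m\ge0$. Below, $r$ is increased and $\delta$ is decreased when necessary.

Rotate the two half-lines of integration in $G_\mu$ slightly into $\C^-$, and use
\[
\frac1{z-s}=\sum_{j=0}^{2k}\frac{s^j}{z^{j+1}}+\frac{s^{2k+1}}{z^{2k+1}(z-s)}.
\]
This continues $G_\mu$ to $\{|z|>r,\ -\delta<\arg z<\pi+\delta\}$. There it equals $\sum_{j=0}^{2k}m_jz^{-j-1}+O(|z|^{-2k-1-\epsilon})$, where the $m_j$ are the moments of $\mu$. Hence, in the same region,
\[
F(z)=\begin{cases}
z-m-\sigma^2z^{-1}+O(|z|^{-1-\epsilon}),&k=1,\\
z-\sigma^2z^{-1}+b_2z^{-2}+b_3z^{-3}+O(|z|^{-3-\epsilon}),&k=2,
\end{cases}
\]
with real $b_2,b_3$. Comparing coefficients, we find real $\beta,\rho$ such that
\begin{equation}\label{eq:h}
h(z)=\begin{cases}
-z/m+\rho\log z,&k=1,\\
-z^2/(2\sigma^2)+\beta z+\rho\log z,&k=2
\end{cases}
\end{equation}
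satisfies $h(F(z))=h(z)+1+O(|z|^{-k-\epsilon})$. If $\mu$ is symmetric, then $b_2=\beta=0$.

On the sector $\{|w|>r,\ -\pi-\delta<\arg w<\delta\}$, the function $h$ has an inverse $\chi$ which is positive on the negative axis. We have $\chi(w)\sim-w/m$ for $k=1$, $\chi(w)\sim\sqrt{-2\sigma^2w}$ for $k=2$, and $\chi'(w)\sim\chi(w)/(kw)$ in both cases. For small $\eta>0$ and large $L$, define two tilted half-planes
\[
H^\pm=\{w\in\C:\Im w<\pm\eta\Re w-L\}.
\]
Every horizontal strip has its far right part in $H^+$ and its far left part in $H^-$.

\begin{lem}\label{lem:fatou}
For large $L$ there are univalent functions $\Psi_\pm$ on $H^\pm$ such that $\Psi_\pm(w)=\chi(w+o(1))$ as $w\to\infty$, and
\[
F(\Psi_\pm(w))=\Psi_\pm(w+1)\qquad\text{whenever }w,w+1\in H^\pm.
\]
\end{lem}
\begin{proof}
Write $h\circ F\circ\chi(w)=w+1+e(w)$. Then $e(w)=O(|w|^{-1-\epsilon/k})$ and $e'(w)=O(|w|^{-2-\epsilon/k})$. For $w\in H^\pm$ and $j\ge0$ we have $|w\pm j|\ge c(|w|+j)$, with $c>0$ depending only on $\eta$. Consider the equations
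\[
\psi_+(w)=w-\sum_{j\ge0}e(\psi_+(w+j)),\qquad
\psi_-(w)=w+\sum_{j\ge1}e(\psi_-(w-j)).
\]
For large $L$, their right sides define contractions on the holomorphic functions with $\sup|\psi_\pm-\id|\le1$. The solutions satisfy $\psi_\pm(w)=w+O(|w|^{-\epsilon/k})$ and $\psi_\pm(w+1)=\psi_\pm(w)+1+e(\psi_\pm(w))$. After increasing $L$, we have $|\psi_\pm'-1|<1$, so $\psi_\pm$ is univalent. Take $\Psi_\pm=\chi\circ\psi_\pm$.
\end{proof}

The inverses $\Phi_\pm=\Psi_\pm^{-1}=h+o(1)$ are the attracting and repelling \emph{Fatou coordinates}. By Rouch\'e's theorem, $\Phi_\pm$ is defined at $\chi(w)$ whenever $w\in H^\pm$ has distance more than $2$ from $\partial H^\pm$. In particular, $\Phi_-$ is defined on a truncated sector around the positive axis. We also fix a truncated sector
\[
\Gamma=\{|w|>L',\ |\arg w+\pi/2|<\pi/4\}\subset H^+\cap H^-
\]
with $L'$ large. Both $\Psi_+$ and $\Psi_-$ map $\Gamma$ into a non-tangential region of $\C^+$.

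For large $j$, put $x_j=\chi(-j)$ and $M_j(w)=x_j+\chi'(-j)w$. Since $\chi'(-j)<0$, the affine map $M_j$ sends $\C^-$ onto $\C^+$. Since $\chi'(w-j)/\chi'(-j)\to1$,
\begin{equation}\label{eq:rescale}
M_j^{-1}(\Psi_-(w-j))\longrightarrow w\qquad\text{locally uniformly on }\C.
\end{equation}
Thus, if $w\in\C^-$, then $\Psi_-(w-j)\in\C^+$ for large $j$. The formula $\Psi(w)=F^{\circ j}(\Psi_-(w-j))$ therefore extends $\Psi_-$ to a holomorphic function $\Psi$ on $\C^-\cup H^-$, with
\begin{equation}\label{eq:Psi}
\Psi(\C^-)\subset\C^+,\qquad F(\Psi(w))=\Psi(w+1),\quad w\in\C^-.
\end{equation}

\section{Monotonically infinitely divisible distributions}

\subsection{Rigidity of convolution roots}

No regularity is assumed of the root in the next result. The notation is that of Subsection \ref{sec:fatou}.

\begin{prop}\label{prop:root}
Suppose that $\mu$ satisfies \ref{T}.
\begin{enumerate}[label=\rm(\arabic*)]
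\item If $\lambda$ is an $n$th root of $\mu$, then $F_\lambda(\Psi_\pm(w))=\Psi_\pm(w+1/n)$ for $w\in\Gamma$.
\item If $\mu$ has an $n$th root for infinitely many $n$, then $\Psi_+=\Psi_-$ on $\Gamma$. Hence $\Psi$ extends holomorphically to $\C^-\cup H^-\cup H^+$, and $\Psi=\Psi_+$ on $H^+$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By the identity theorem we are free to increase $L'$. Put $g=F_\lambda$. By Lemma \ref{lem:moments} and \eqref{eq:maassen},
\begin{equation}\label{eq:hg}
h(g(z))-h(z)\longrightarrow1/n
\end{equation}
as $z\to\infty$ non-tangentially. If $k=1$, this also holds as $z\to\infty$ with $\Im z$ bounded away from zero. Consequently $\gamma_\pm=\Phi_\pm\circ g\circ\Psi_\pm$ is defined on $\Gamma$, and $\gamma_\pm(w)=w+1/n+o(1)$.

Fix $w\in\Gamma$ and let $z_j=\Psi_+(w+j)$. Since $g$ commutes with $F$, we have $g(z_j)=\Psi_+(\gamma_+(w)+j)$. Hence
\[
\gamma_+(w)-w=h(g(z_j))-h(z_j)+o(1).
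\]
The sequence $\Im z_j$ increases, and $\arg z_j\to\pi/2$ if $k=2$. So \eqref{eq:hg} gives $\gamma_+(w)=w+1/n$.

Commutativity also gives $\gamma_-(w+1)=\gamma_-(w)+1$. This relation extends $\gamma_-$ to a half-plane $\{\Im w<-L''\}$, with values in $\C^-$. On that half-plane $g\circ\Psi=\Psi\circ\gamma_-$, by the identity theorem. Consider the self-maps $g_j=M_j^{-1}\circ g\circ M_j$ of $\C^-$. The identity $g(\Psi(w-j))=\Psi(\gamma_-(w)-j)$, together with \eqref{eq:rescale} and Montel's theorem, shows that $g_j$ converges locally uniformly to a map $\gamma\colon\C^-\to\C^-$ extending $\gamma_-$. In the same way, $g_j^{\circ n}=M_j^{-1}\circ F\circ M_j$ converges to $w\mapsto w+1$.

Thus $\gamma^{\circ n}(w)=w+1$, so $\gamma$ is an automorphism of $\C^-$. It commutes with $w\mapsto w+1$ and is therefore a translation. We conclude that $\gamma(w)=w+1/n$.

(2) By (1), the map $\mathcal E=\Phi_+\circ\Psi_-$ satisfies $\mathcal E(w+1/n)=\mathcal E(w)+1/n$ for infinitely many $n$. Hence $\mathcal E'=1$. Since $\mathcal E(w)=w+o(1)$, it is the identity.
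\end{proof}

\subsection{An obstruction to monotone infinite divisibility}

We next try to continue $\Psi$ to the whole plane, and locate the first point where this fails.

\begin{lem}\label{lem:first}
In the situation of Proposition \ref{prop:root}\,(2), suppose that $\Psi$ does not extend to an entire function. Then there is $w_0$ with $\Im w_0\ge0$ such that $\Psi$ extends holomorphically to $\{\Im w<\Im w_0\}$ and across the points $w_0-j$, $j=0,1,2,\dots$, but not across $w_0+1$. For all large $N$, it is holomorphic and univalent near $w_0+N$.
\end{lem}
\begin{proof}
Take the largest half-plane $\{\Im w<b\}$ to which $\Psi$ extends. The singular points on its boundary form a closed set disjoint from $H^+\cup H^-$, hence a compact set. This set is non-empty, since otherwise $\Psi$ would extend to a larger half-plane. Let $w_0+1$ be its leftmost point. The last assertion holds because $w_0+N\in H^+$.
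\end{proof}

Suppose that $F$ continues meromorphically along every path in $\C\setminus\Sigma$, where $\Sigma$ is finite. We call the resulting function elements the \emph{branches} of $F$. The set $\Psi^{-1}(\Sigma)$ is discrete, so \eqref{eq:Psi} can be continued along paths that avoid it. Thus, near any point of $\{\Im w<\Im w_0\}$ at which $\Psi\notin\Sigma$,
\begin{equation}\label{eq:branch}
\Psi(w+1)=f(\Psi(w))\qquad\text{for some branch }f\text{ of }F.
\end{equation}
If $\Psi$ is holomorphic across a boundary point $w'$ and $\Psi(w')\notin\Sigma$, then \eqref{eq:branch} continues $\Psi$ meromorphically across $w'+1$.

\begin{thm}\label{thm:obstruction}
Let $\mu\in\calP(\R)$ be non-degenerate and satisfy one of the following conditions.
\begin{enumerate}[label=\rm(\arabic*)]
\item Condition \ref{T} holds, and $G_\mu$ extends meromorphically from $\C^+$ to $\C$.
\item The measure $\mu$ is supported on $[0,\infty)$ and has a density $p\not\equiv0$ on $(0,\infty)$ which continues holomorphically along every path in $\C\setminus\{0\}$. Moreover, for some $\delta,\epsilon>0$, each branch of $p$ is $O(|z|^{-3-\epsilon})$ as $z\to\infty$ in $|\arg z|<\delta$.
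\item The support of $\mu$ is compact, and $P\circ F_\mu=\id$ for some rational function $P$.
\end{enumerate}
Then $\mu$ has an $n$th root for only finitely many $n$. In particular, $\mu\notin I(\rhd)$.
\end{thm}
\begin{proof}
Condition \ref{T} holds in all three cases. Suppose that there are roots of infinitely many orders, so that Proposition \ref{prop:root}\,(2) applies.

We first show that $\Psi$ is entire in cases (1) and (2). Take $\Sigma=\emptyset$ in case (1) and $\Sigma=\{0\}$ in case (2). In case (2), continuing $G_\mu$ across $(0,\infty)$ adds $\pm2\pi ip$ to the Cauchy integral. So all branches of $G_\mu$ are holomorphic, and no branch of $F$ vanishes. In both cases, every branch satisfies
\begin{equation}\label{eq:sector}
f(z)/z\to1\qquad\text{as }z\to\infty\text{ in a sector around the positive axis}.
\end{equation}

Assume that $\Psi$ is not entire, and take $w_0$ from Lemma \ref{lem:first}. We have $\Psi(w_0-j)\notin\Sigma$ for large $j$. Since no branch takes a value in $\Sigma$, induction with \eqref{eq:branch} gives $\Psi(w_0)\notin\Sigma$. Hence $\Psi$ is meromorphic across $w_0+1$, and it must have a pole there.

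Put $\Psi_j(w)=\Psi(w+j)$, initially on the lower half of a small disc centered at $w_0$. We claim that for each $j\ge1$ there is a piecewise smooth path in the punctured disc with the following properties. It starts in the lower half and tends to $w_0$, the function $\Psi_j$ continues meromorphically along it, and $\Psi_j\to\infty$ with $\arg\Psi_j\to0$. For $j=1$ this holds because of the pole. Given such a path for $j$, the function $\Psi_j$ has only finitely many zeros and poles on it, which we avoid by small detours. Then \eqref{eq:branch} continues $\Psi_{j+1}$ along the new path, and \eqref{eq:sector} proves the claim for $j+1$. But $\Psi_N$ is holomorphic on the disc for large $N$. This contradiction shows that $\Psi$ is entire.

\smallskip\noindent
(1) If $\Psi(w)=\Psi(w')$, then $\Psi(w+j)=\Psi(w'+j)$ for all $j\ge0$. Univalence on $H^+$ gives $w=w'$. Thus $\Psi$ is affine and $F$ is a translation, which contradicts $0<\sigma^2<\infty$.

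\smallskip\noindent
(2) Here $m>0$, and $F$ maps a half-line $(-\infty,-r)$ into itself. For $x$ in this half-line, \eqref{eq:h} gives
\[
\Im\Phi_+(x)=\lim_{j\to\infty}\Im h(F^{\circ j}(x))=\pi\rho.
\]
So the entire function $\Psi$ is real on an interval of the line $\Im w=\pi\rho$, and hence on the whole line. As $\Re w\to-\infty$ on this line, $\Psi(w)\to+\infty$ and $F(\Psi(w))=\Psi(w+1)$ is real. Therefore $p$ vanishes near $+\infty$, which contradicts $p\not\equiv0$.

\smallskip\noindent
(3) The formula $\Psi(w)=P^{\circ j}(\Psi_+(w+j))$ extends $\Psi$ meromorphically to $\C$. If $\Psi(w)=\Psi(w')$, then $\Psi(w-j)=\Psi(w'-j)$ for all $j\ge0$, and univalence on $H^-$ gives $w=w'$. Thus $\Psi$ and $F$ are M\"obius maps. Since $F(z)\sim z$, the map $F$ is again a translation.
\end{proof}

\begin{ex}
None of the following distributions belongs to $I(\rhd)$.
\begin{enumerate}[label=\rm(\arabic*)]
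\item Finite mixtures of normal distributions, logistic and hyperbolic secant distributions, and densities $e^{-V(x)}$ with $V$ a polynomial. The mean is arbitrary.
\item Gamma, inverse Gaussian and lognormal distributions, for all values of their parameters.
\item Semicircle and free Poisson distributions and all their shifts. Here $F_\mu^{-1}$ is rational.
\end{enumerate}
\end{ex}

\begin{rem}
Neither hypothesis in Theorem \ref{thm:obstruction}\,(1) can be omitted. The centered arcsine law satisfies \ref{T} and belongs to $I(\rhd)$ \cite{Mur00}. Student's distribution with three degrees of freedom has a rational Cauchy transform, and it belongs to $I(\rhd)$ by Theorem \ref{thm:student}.
\end{rem}

\subsection{A sufficient condition for monotone infinite divisibility}

Our positive results rest on the next proposition. Its proof uses the normalized iterates of Baker and Pommerenke \cite{BaP79}.

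\begin{prop}\label{prop:iterates}
Let $\mu$ be symmetric and non-degenerate, and put $F=F_\mu$. If $\Re(F^{\circ n})'>0$ on $\C^+$ for every $n$, then $\mu\in I(\rhd)$.
\end{prop}
\begin{proof}
The hypothesis makes each $F^{\circ n}$ univalent. By symmetry $F^{\circ n}(i)=iy_n$, where $y_n\uparrow\infty$ and $y_{n+1}/y_n\to1$. Any limit of the self-maps $F^{\circ n}/y_n$ takes the value $i$ at both $i$ and $F(i)$, so it is constant by Hurwitz's theorem. Hence the hyperbolic distance between $F^{\circ n}(z)$ and $iy_n$ tends to zero. The Schwarz--Pick lemma, applied to $F-\id\colon\C^+\to\C^+$, now gives
\begin{equation}\label{eq:step}
\frac{F^{\circ(n+1)}(z)-F^{\circ n}(z)}{i(y_{n+1}-y_n)}\longrightarrow1.
\end{equation}

The univalent functions $\phi_n=(F^{\circ n}-iy_n)/(i(y_{n+1}-y_n))$ satisfy $\phi_n(i)=0$, $\phi_n(F(i))=1$ and $\Im\phi_n'<0$. By the Koebe distortion theorem, a subsequence converges to a univalent function $\phi$. By \eqref{eq:step}, $\phi\circ F=\phi+1$.

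The function $1/\phi'$ has non-negative imaginary part. By the theorem of Berkson and Porta \cite{BeP78}, it generates a semigroup $(F_t)_{t\ge0}$ of holomorphic self-maps of $\C^+$. Then $\phi\circ F_t=\phi+t$, and so $F_1=F$. For $t\le1$ we have $\Im z\le\Im F_t(z)\le\Im F(z)$, whence $F_t(iy)/(iy)\to1$. Thus $F_{1/n}$ defines an $n$th root of $\mu$.
\end{proof}

We shall verify the hypothesis by induction on $n$, using the following estimate. Define the increasing function
\[
\Lambda(d)=\Big(\frac\pi2+\arctan2d\Big)(1+d^2)+d,\qquad d\ge0.
\]
Subscripts $x$ and $y$ denote the horizontal and vertical partial derivatives.

\begin{lem}\label{lem:gradient}
Let $f$ be holomorphic near $\C^+\cup\R$, with $f'$ bounded and $\Re f'>0$ on $\C^+$. Put $U=\Re f$. Let $w=a+ib\in\C^+$, $d\ge0$ and $1\le r\le5/2$. If
\[
U(a-db+irb)\le U(a+db),
\]
then $U_y(w)\le\Lambda(d)\,U_x(w)$.
\end{lem}
\begin{proof}
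We may assume $w=i$. The function $if'=U_y+iU_x$ has the Nevanlinna representation
\[
if'(\zeta)=U_y(i)+\int_\R\Big(\frac1{s-\zeta}-\frac s{1+s^2}\Big)\tau(\dd s),\qquad \int_\R\frac{\tau(\dd s)}{1+s^2}=U_x(i),
\]
where $\tau$ is a positive measure with bounded density. Integrate from $d$ to $-d+ir$ and take imaginary parts. The hypothesis gives
\[
U_y(i)\le\int_\R T(s)\frac{\tau(\dd s)}{1+s^2},\qquad
T(s)=s+\frac{1+s^2}{r}\Big(\arg(-d-s+ir)-\pi\mathbf 1_{\{s>d\}}\Big).
\]
It remains to prove that $T\le\Lambda(d)$.

Let $s<d$. The quotient $\arg(-d-s+ir)/r$ decreases in $r$, so
\[
T(s)\le s+(1+s^2)\Big(\frac\pi2+\arctan(s+d)\Big).
\]
For $|s|\le d$ this is at most $\Lambda(d)$. For $s=-d-t$ with $t>0$, put $\theta=\arctan(1/t)$. Since $t\theta\le1$, the bound becomes
\[
(1+d^2)\theta+t(t\theta-1)+d(2t\theta-1)\le\frac\pi2(1+d^2)+d\le\Lambda(d).
\]

Let $s>d$, and put $\ell=\sqrt{1+s^2}$. Using $\arctan t\ge t/\sqrt{1+t^2}$ and the triangle inequality, we get
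\[
T(s)\le s-\frac{\ell^2}{\sqrt{(s+d)^2+r^2}}\le \ell-\frac{\ell^2}{\ell+d+r-1}\le d+r-1\le\Lambda(d).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:sufficient}
Let $\mu$ be symmetric. Suppose that $F=F_\mu$ extends holomorphically to a neighborhood of $\C^+\cup\R$, and that $F'(z)\to1$ as $z\to\infty$ in $\C^+\cup\R$. Write $F(x)=u(x)+iv(x)$ for real $x$, and suppose that $u,v>0$ on $(0,\infty)$. Then $\mu\in I(\rhd)$, provided that one of the following holds on all of $(0,\infty)$:
\begin{enumerate}[label=\rm(\arabic*)]
\item $u|v'|\le vu'$;
\item $v'\le0$, $u(x)\le x$, $u'\le4/3$, $v(u(x))\le\frac52v(x)$, and
\begin{equation}\label{eq:criterion}
\min\Big\{\frac uv,\ \Lambda\Big(\frac{4(x-u)}{7v}\Big)\Big\}\,|v'|\le u'.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
We prove by induction that $\Re(F^{\circ n})'>0$ on $\C^+$. This is trivial for $n=0$. Assume it for $f=F^{\circ n}$, and put $U=\Re f$. The harmonic function $\Re(f\circ F)'$ is continuous up to $\R$, is even on $\R$, and tends to $1$ at infinity. By the minimum principle, it suffices to show for $x>0$ and $w=F(x)$ that
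\begin{equation}\label{eq:goal}
\Re(f\circ F)'(x)=U_x(w)u'(x)+U_y(w)v'(x)\ge0.
\end{equation}

The harmonic function $\arg f'$ is bounded in modulus by $\pi/2$, and it vanishes on the imaginary axis by symmetry. Hence $|\arg f'(z)|\le\pi/2-\arg z$ in the first quadrant. This gives
\begin{equation}\label{eq:symmetric}
|U_y(w)|\le\frac{u(x)}{v(x)}\,U_x(w),
\end{equation}
which proves \eqref{eq:goal} in case (1).

In case (2), the Phragm\'en--Lindel\"of principle gives $0\le\Re F(z)\le\Re z$ in the closed first quadrant. So this quadrant is invariant under $F$. Applying the inequality at $z=f(t)$, we obtain
\begin{equation}\label{eq:decrease}
U(F(t))\le U(t),\qquad t>0.
\end{equation}
By the intermediate value theorem there is $t\in[u(x),x]$ with $t+u(t)=2u(x)$. Put $d=(t-u(x))/v(x)$ and $r=v(t)/v(x)$. Then $1\le r\le5/2$ and
\[
t=u(x)+d\,v(x),\qquad F(t)=u(x)-d\,v(x)+ir\,v(x).
\]
Furthermore,
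\[
d\,v(x)=u(x)-u(t)\le\tfrac43(x-t)=\tfrac43\big(x-u(x)-d\,v(x)\big),
\]
so that $d\le4(x-u(x))/(7v(x))$. Lemma \ref{lem:gradient} and \eqref{eq:decrease} give $U_y(w)\le\Lambda(d)U_x(w)$. Together with \eqref{eq:symmetric}, \eqref{eq:criterion} and $v'\le0$, this proves \eqref{eq:goal}. Proposition \ref{prop:iterates} completes the proof.
\end{proof}

\section{Monotone infinite divisibility for Student distributions}

For $\nu>0$ put $q=(\nu+1)/2$ and $B=B_\nu=\int_0^{\pi/2}\cos^\nu\theta\,\dd\theta$. Up to a dilation, Student's distribution with $\nu$ degrees of freedom is
\[
\St_\nu(\dd x)=\frac{\nu B}{\pi}(1+x^2)^{-q}\,\dd x.
\]
Write $G$ and $F$ for its transforms. Integration by parts gives the following differential equations, of the kind used in \cite{Has14}:
\begin{equation}\label{eq:ode}
(1+z^2)G'+(\nu+1)zG=\nu,\qquad (1+z^2)F'=(\nu+1)zF-\nu F^2.
\end{equation}
Since $G(0)=-i\nu B$, we obtain
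\begin{equation}\label{eq:Gt}
G(z)=\frac{\nu(R(z)-iB)}{(1+z^2)^q},\qquad R(z)=\int_0^z(1+t^2)^{q-1}\,\dd t.
\end{equation}
Thus $F$ continues meromorphically along every path in $\C\setminus\{\pm i\}$. Each branch $f$ has the following two properties.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} $f(z)\sim z$ as $z\to\infty$ in any sector.
\item\label{B2} At $s=\pm i$, either $f$ is meromorphic, or $f(z)\sim C(z-s)^q$ with $C\ne0$ as $z\to s$ in any sector.
\end{enumerate}
Property \ref{B1} follows from \eqref{eq:Gt}. For \ref{B2}, note that each branch of $G$ is the sum of $\nu(1+z^2)^{-q}\int_s^z(1+t^2)^{q-1}\dd t$, which is holomorphic at $s$, and a multiple of $(1+z^2)^{-q}$.

By \eqref{eq:Gt}, \ref{B1} and Cauchy's estimate, the standing hypotheses of Theorem \ref{thm:sufficient} hold. For $x\ge0$ we write $F=u+iv$ and put
\[
\kappa=x-u,\qquad Y=\frac uv=\frac RB,\qquad c=\frac\kappa v,\qquad
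E=(\nu-1)x-2\nu\kappa,\qquad W=1-\nu(\kappa^2+v^2).
\]
Note that $E=(\nu-1)u-(\nu+1)\kappa$. From \eqref{eq:ode} we get
\begin{equation}\label{eq:system}
\begin{gathered}
(1+x^2)u'=u(u+(\nu+1)\kappa)+\nu v^2,\qquad (1+x^2)v'=-vE,\qquad (1+x^2)\kappa'=W-\kappa E,\\
(1+x^2)c'=W/v,\qquad (1+x^2)W'=-2\nu\kappa W+2\nu(\kappa^2+v^2)E.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:shape}
The following statements hold on $(0,\infty)$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\nu\le1$, then $v'\ge0$.
\item If $\nu\ge1$, then $v'\le0$, $0\le\kappa\le\nu^{-1/2}$, and $c$ is non-decreasing.
\item If $1\le\nu\le4$, then $u'\le4/3$ and $v(u(x))\le\frac52v(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\nu\mapsto B_\nu$ is log-convex on $(-1,\infty)$, and $\nu B_\nu B_{\nu-1}=\pi/2$. Hence
\begin{equation}\label{eq:wallis}
\nu B^2=\frac{\pi B_\nu}{2B_{\nu-1}}\ \text{ increases in }\nu,\qquad
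qB^2=\frac{\pi B_\nu}{4B_{\nu+1}}\ \text{ decreases in }\nu,
\end{equation}
and both quantities equal $1$ at $\nu=1$. By \eqref{eq:Gt}, the function $E=2\nu u-2qx$ has the same sign as
\[
(1+x^2)^q-qxR-qB^2x/R.
\]
Let $\nu\ge1$. Then $R'$ is non-decreasing, so $R\ge x$, and Chebyshev's integral inequality gives
\[
qxR\le2q\int_0^xtR'(t)\,\dd t=(1+x^2)^q-1.
\]
Since $qB^2\le1$, we get $E\ge0$, that is, $v'\le0$. For $\nu\le1$ all these inequalities are reversed, which proves (1).

For $\nu\ge1$ we also have $W(0)=1-1/(\nu B^2)\ge0$. The last equation in \eqref{eq:system} then shows that $W\ge0$. Hence $c$ is non-decreasing from $c(0)=0$, and (2) follows.

If $1\le\nu\le4$, then $\kappa E\le(\nu-1)^2x^2/(8\nu)\le x^2/3$, so $u'=1-\kappa'\le4/3$. Finally,
\[
\log\frac{v(u(x))}{v(x)}=\int_{u(x)}^x\frac{E(t)}{1+t^2}\,\dd t\le\frac{\nu-1}2\,\kappa(x)\le\frac{\nu-1}{2\sqrt\nu}\le\frac34<\log\frac52.\qedhere
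\]
\end{proof}

The next lemma controls $c$ in the tail. It is here that the restriction $\nu\le4$ is essential.

\begin{lem}\label{lem:tail}
If $1\le\nu\le4$, then at every point where $cY>1$,
\[
\frac{(Y+c)^2}{Y}\ge\frac{\nu^{3/2}}2\Big(c-\frac1Y\Big)^2.
\]
\end{lem}
\begin{proof}
Put $S=\nu R-(1+x^2)^q/x$. Then $S'=R'/x^2$, and $S+1/x\to0$ as $x\downarrow0$. We claim that $S\le x^2$. Since $R'(t)\le(1+t^2)^{3/2}\le1+\frac32t^2+\frac38t^4$, we have, for $x\le4/3$,
\[
S\le-\frac1x+\frac{3x}2+\frac{x^3}8\le-\frac1x+\frac{3x}2+\frac{x^2}6\le x^2.
\]
The last step uses $\frac1x+\frac56x^2\ge3(\frac{25}{144})^{1/3}x>\frac32x$. For $x\ge4/3$ we have $S'\le x(1+x^{-2})^{3/2}\le\frac{125}{64}x<2x$. This proves the claim.

It follows that $(S^2)'\le2R'$ on the half-line where $S>0$, and so $S^2\le2R$ there. On the other hand, \eqref{eq:Gt} gives
\[
Y+c=\frac xv=\frac{\nu B(1+Y^2)}{\nu BY-S},\qquad\text{that is,}\qquad \nu B(cY-1)=(Y+c)S.
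\]
If $cY>1$, then $S>0$, and hence $\nu^2B^2(cY-1)^2\le2BY(Y+c)^2$. Now use $B\ge\nu^{-1/2}$, which follows from \eqref{eq:wallis}.
\end{proof}

\begin{thm}\label{thm:student}
We have $\St_\nu\in I(\rhd)$ if and only if $\nu\le4$. If $\nu>4$, then $\St_\nu$ has an $n$th root for only finitely many $n$.
\end{thm}
\begin{proof}
\emph{The case $\nu\le1$.} Here $v'\ge0$, and $u/v=R/B$ is increasing. So Theorem \ref{thm:sufficient}\,(1) applies.

\medskip\noindent
\emph{The case $1<\nu\le4$.} By Lemma \ref{lem:shape} and Theorem \ref{thm:sufficient}\,(2), it remains to check \eqref{eq:criterion}. Since $u'>0$ by \eqref{eq:system}, we need only consider points $x$ with $E>0$. At such a point we must show that
\[
Q:=\frac{u'}{|v'|}=\frac{Y(Y+(\nu+1)c)+\nu}{(\nu-1)Y-(\nu+1)c}\ \ge\ \min\{Y,\Lambda(4c/7)\}.
\]
Dividing the numerator and denominator by $\nu$ shows that this fraction decreases when $\nu$ is increased with $Y$ and $c$ fixed. Replacing $\nu$ by $4$ and putting $D=3Y-5c>0$, we find
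\begin{equation}\label{eq:Q}
Q\ge\frac19\Big(D+25c+\frac{100c^2+36}{D}\Big)\ge\frac{25c+4\sqrt{25c^2+9}}9\ge\max\Big\{\frac43,\ 5c\Big\}.
\end{equation}
We use two convex upper bounds for $\Lambda(4c/7)$:
\[
\Lambda_1(c)=\Big(\frac\pi2+\frac{8c}7\Big)\Big(1+\frac{16c^2}{49}\Big)+\frac{4c}7,\qquad
\Lambda_2(c)=1.03c^2+0.58c+3.15.
\]
They satisfy $\Lambda_1(0)<1.58$, $\Lambda_1(\frac15)<1.94$, $\Lambda_1(1)<4.18$, $\Lambda_2(1)<5$ and $\Lambda_2(3)<15$. We distinguish four ranges of $c$.

(i) Let $c\le\frac15$. If $\nu\le3$, then replacing $\nu$ by $3$ gives
\[
Q\ge\frac{Y^2+4cY+3}{2Y}\ge\sqrt3+2c\ge\Lambda_1(c).
\]
If $\nu\ge3$, then \eqref{eq:wallis} gives $\nu v^2\le1/(\nu B^2)\le3/4$, and so $v\le1/2$. Since $c$ is non-decreasing, on $[0,x]$ we have $W=1-\nu v^2(1+c^2)\ge0.22$. By \eqref{eq:system}, $\frac15\ge c\ge0.44\arctan x$, whence $x<1/2$. As $B\ge B_4=3\pi/16$, we obtain
\[
Y\le\frac{16}{3\pi}\cdot\frac12\Big(\frac54\Big)^{3/2}<\frac43\le Q.
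\]

(ii) Let $\frac15\le c\le1$. By \eqref{eq:Q}, $Q\ge(25c+4\sqrt{10})/9$. This affine function exceeds $1.96$ at $c=\frac15$ and $4.18$ at $c=1$. By convexity, $Q\ge\Lambda_1(c)$.

(iii) Let $1\le c\le3$. Then $Q\ge5c\ge\Lambda_2(c)$, again by convexity.

(iv) Let $c\ge3$. Since $E>0$ and $(\nu+1)/(\nu-1)\ge5/3$, we have $c/Y\le3/5$. In particular $cY>1$ and $(c-1/Y)^2\ge c^2-6/5$. Using $1/(1-t)\ge1+t$ for $0\le t<1$, we get
\[
Q\ge\frac{Y+(\nu+1)c}{\nu-1}\Big(1+\frac{5c}{3Y}\Big)\ge\frac{(Y+c)^2}{(\nu-1)Y}+\frac{14}9c.
\]
Now $\nu^{3/2}/(2(\nu-1))\ge3\sqrt3/4>1.29$. Lemma \ref{lem:tail} therefore gives $Q\ge1.29c^2+1.55c-1.55$. Hence
\[
Q-\Lambda_2(c)\ge0.26c^2+0.97c-4.7>0.
\]

\medskip\noindent
\emph{The case $\nu>4$.} Now \ref{T} holds with $k=2$. Suppose that there are roots of infinitely many orders. We first show that $\Psi$ is entire. If it is not, take $w_0$ and $N$ from Lemma \ref{lem:first}, and put $z_j(t)=\Psi(w_0+j-it)$ for $t>0$. We claim that for $0\le j\le N$,
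\[
z_j(t)=a_j+C_jt^{e_j}(1+o(1))\quad(t\downarrow0),\qquad a_j\in\C,\quad C_j\ne0,\quad e_j\ge1.
\]
This holds for $j=0$. Suppose that it holds for some $j<N$. By \eqref{eq:branch}, $z_{j+1}(t)=f_j(z_j(t))$ for small $t$, where $f_j$ is a branch on a sector with vertex $a_j$. If $f_j$ had a pole at $a_j$, then \ref{B1} would force $z_{j+1}(t),\dots,z_N(t)$ to tend to $\infty$, whereas $z_N(t)$ is bounded. So by \ref{B2} the claim holds for $j+1$, and there are two possibilities. Either $f_j$ is holomorphic at $a_j$ and $e_{j+1}\ge e_j$, or $e_{j+1}=qe_j>e_j$.

Since $\Psi$ is univalent near $w_0+N$, we have $e_N=1$. Hence the second possibility never occurs. In particular $f_0$ is holomorphic at $a_0$, and $\Psi$ extends holomorphically across $w_0+1$. This is a contradiction, so $\Psi$ is entire.

By symmetry, $F$ preserves the positive imaginary axis, and $\beta=0$ in \eqref{eq:h}. For large $y$ we therefore have
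\[
\Im\Phi_+(iy)=\lim_{j\to\infty}\Im h(F^{\circ j}(iy))=\pi\rho/2.
\]
So $\Psi$ is purely imaginary on an interval of the line $\Im w=\pi\rho/2$, and hence on the whole line. But $\Psi(w)\sim\sqrt{-2\sigma^2w}$ is asymptotically real and positive as $\Re w\to-\infty$ on this line. This contradiction completes the proof.
\end{proof}

All Student distributions are classically infinitely divisible \cite{Gro76}. Hasebe \cite{Has14} proved that they are freely infinitely divisible for a set of $\nu$ containing $(0,3]\cup[7/2,7]$. We obtain the following consequence.

\begin{cor}
For $\nu\in(0,3]\cup[7/2,4]$, the distribution $\St_\nu$ is infinitely divisible for the classical, free, Boolean and monotone convolutions simultaneously.
\end{cor}

\section{Monotone convolution roots of normal distributions}

Theorem \ref{thm:obstruction} already shows that normal distributions are not monotonically infinitely divisible. In this section we exclude each individual root. By dilation it suffices to treat $N(m,1)$ with $m\ge0$.

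Let $G_0$ and $F_0$ be the transforms of $N(0,1)$, and put $F(z)=F_{N(m,1)}(z)=F_0(z-m)$. The function $G_0$ extends to an entire function with $G_0'=1-zG_0$; see, for example, \cite[Section 4]{HNSU}. Thus $F$ is meromorphic on $\C$, has no zeros, and satisfies
\begin{equation}\label{eq:riccati}
F'(z)=F(z)\,(z-m-F(z)).
\end{equation}
Its finite critical values therefore form the closed discrete set $V=\{\xi\in\C:F_0(\xi)=\xi\}$. Since $\Im F_0(z)>\Im z$ on $\C^+\cup\R$, we have $V\subset\C^-$ and $F(0)\in\C^+$.

The use of \eqref{eq:riccati} to continue inverse branches goes back to \cite{BBLS11}.

\begin{lem}\label{lem:lift}
Let $\zeta(t)$ be a piecewise smooth path of finite length that stays away from $0$. Then every lift $z(t)$, $F(z(t))=\zeta(t)$, of an initial part of this path is bounded. Every germ of $F^{-1}$ continues holomorphically along every path in $\C\setminus(V\cup\{0\})$.
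\end{lem}
\begin{proof}
By \eqref{eq:riccati}, $z'=\zeta'/(\zeta(z-m-\zeta))$. So $|z'|\le|\zeta'|$ whenever $|z|$ is large, and $z$ is bounded. Since the fibers of $F$ are discrete, a lift defined on $[0,t_0)$ converges to a preimage of $\zeta(t_0)$. If $\zeta(t_0)\notin V$, then $F$ is locally invertible at that preimage, and the continuation proceeds.
\end{proof}

Iterated inverse branches can thus be singular only on the forward orbits of $0$ and $V$. Put
\[
\mathcal O=\{F^{\circ j}(0):j\ge1\}.
\]
This is a closed discrete subset of $\C^+$. In what follows, an orbit is stopped if it reaches a pole.

\begin{lem}\label{lem:postcritical}
Each point of $\C^+\setminus\mathcal O$ has a neighborhood which contains $F^{\circ j}(\xi)$ for only finitely many pairs $(j,\xi)$ with $j\ge0$ and $\xi\in V$.
\end{lem}
\begin{proof}
If $m=0$, the points of $V$ are fixed by $F$, and there is nothing to prove. Let $m>0$. An orbit that enters $\C^+$ tends to $\infty$, so we may discard finitely many $\xi$.

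As in Subsection \ref{sec:fatou}, $G_0(z)=z^{-1}+z^{-3}+O(|z|^{-5})$ in $\C^+\cup\R$. By the jump formula for Cauchy integrals,
\begin{equation}\label{eq:lower}
G_0(z)=z^{-1}+z^{-3}+O(|z|^{-5})-i\sqrt{2\pi}\,e^{-z^2/2},\qquad z\in\C^-.
\end{equation}
Hence $\sqrt{2\pi}\,|e^{-\xi^2/2}|\sim|\xi|^{-3}$ as $\xi\to\infty$ in $V$. In particular $|\Re\xi|\sim|\Im\xi|$.

Suppose that $\Re\xi\to+\infty$. Then $|e^{-(\xi-m)^2/2}|\to\infty$, so $F(\xi)\to0$ and $F^{\circ2}(\xi)\to F(0)$. The iterates of $F$ tend to $\infty$ uniformly near $F(0)$. Therefore the orbits of these points accumulate in $\C^+$ only on $\mathcal O$, even when counted with repetition.

Suppose that $\xi=-a-ib$ with $a\to+\infty$ and $b\sim a$. We show that the orbit of $\xi$ stays in $\C^-$. Consider the cone $K=\{\xi-t+is:t\ge0,\ |s|\le t/2\}$. For $z=\xi-t+is\in K$ and large $a$,
\[
\Re z^2-\Re\xi^2\ge(2a-b)t\ge at/2,\qquad\text{so}\qquad |e^{-z^2/2}|\le|\xi|^{-3}e^{-at/4}.
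\]
For $t\ge m$ this is $O(|z|^{-5})$, uniformly in $\xi$. Thus $F(z)=z-m-z^{-1}+O(|z|^{-2})$ on $K$, uniformly in $\xi$. For large $a$, the orbit $z_j=F^{\circ j}(\xi)$ therefore remains in $K$ and satisfies
\[
|z_j|\ge a+\frac{jm}2,\qquad |\Im z_{j+1}-\Im z_j|\le\frac{|\Im z_j|+C}{|z_j|^2}.
\]
Since $\sum_j|z_j|^{-2}=O(1/a)$, we get $\Im z_j=-b+O(1)<0$ for all $j$.
\end{proof}

Let $Z$ be the union of $\mathcal O$ and the set of all points $F^{\circ j}(\xi)$, $\xi\in V$, that lie in $\C^+$. By Lemma \ref{lem:postcritical}, $Z$ is countable and closed in $\C^+$. On $\Psi_-(\Gamma)$ define
\[
\Theta_j(z)=\Psi_-(\Phi_-(z)-j),\qquad\text{so that}\qquad \Theta_0=\id,\quad F\circ\Theta_{j+1}=\Theta_j.
\]

\begin{lem}\label{lem:continuation}
The functions $\Phi_-$ and $\Theta_j$, $j\ge0$, continue holomorphically along every path in $\C^+\setminus Z$ that starts in $\Psi_-(\Gamma)$. Moreover:
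\begin{enumerate}[label=\rm(\arabic*)]
\item Two such paths with the same endpoint give the same germ of $\Phi_-$ if and only if they give the same germ of $\Theta_j$ for every $j$.
\item In a small punctured disc around any point $a\in\C^+\setminus\mathcal O$, each continuation of $\Phi_-$ returns to itself after finitely many turns.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\Theta_j$ has been continued along the path. It avoids $V\cup\{0\}$, because $F^{\circ j}\circ\Theta_j=\id$ and the path avoids $Z$. So Lemma \ref{lem:lift} continues $\Theta_{j+1}$.

Cover the path by a finite chain of discs in $\C^+\setminus Z$, the first of which lies in $\Psi_-(\Gamma)$. On each disc, the functions $\Theta_j/x_j$ are univalent and have no zeros. By Koebe's theorems, such a family is locally bounded as soon as it is bounded at one point. On the first disc $\Theta_j/x_j\to1$. By Vitali's theorem the same holds, locally uniformly, on each successive disc. For large $j$, the values of $\Theta_j$ along the path therefore lie in the truncated sector around the positive axis where $\Phi_-$ was originally defined. Then $\Phi_-\circ\Theta_j+j$ is the desired continuation of $\Phi_-$. In particular, the relation $\Theta_j=\Psi_-(\Phi_--j)$ persists along the path for all large $j$. Since $\Theta_j$ determines $\Theta_0,\dots,\Theta_{j-1}$, this proves (1).

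For (2), take a punctured disc around $a$ that misses $Z$. We show by induction that, for some integer $N_j\ge1$, the function $\Theta_j(a+s^{N_j})$ extends holomorphically to $s=0$. Let $a_j$ denote its value there, so that $F^{\circ j}(a_j)=a$. The case $j=0$ is trivial. Since $a\notin\mathcal O\cup\{0\}$, we have $a_j\ne0$. By Lemma \ref{lem:lift}, $\Theta_{j+1}$ is bounded along a radius, and it converges along that radius to a preimage $a_{j+1}$ of $a_j$. We may thus take $N_{j+1}$ to be $N_j$ times the local degree of $F$ at $a_{j+1}$. This degree is $1$ unless $a_j\in V$, which happens for only finitely many $j$ by Lemma \ref{lem:postcritical}. So $N_j$ is eventually constant, and (2) follows from (1).
\end{proof}

A root would move the point $F(0)$ off the orbit $\mathcal O$ while changing $\Phi_-$ only by a constant. We now show that this is incompatible with the branching of $\Phi_-$.

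\begin{thm}\label{thm:normal}
Let $m\in\R$, $\sigma>0$ and $n\ge2$. There is no $\lambda\in\calP(\R)$ such that $\lambda^{\rhd n}=N(m,\sigma^2)$.
\end{thm}
\begin{proof}
We may take $\sigma=1$ and $m\ge0$. Suppose that $g=F_\lambda$ satisfies $g^{\circ n}=F$, and put $a=g(F(0))$. The map $g$ strictly increases imaginary parts, and $n\ge2$. Hence
\[
\Im F(0)<\Im a<\Im F^{\circ2}(0),
\]
and so $a\notin\mathcal O$. Choose a punctured disc $\Delta^*\subset\C^+\setminus Z$ around $a$. Then choose a disc $\Delta_0$ centered at $0$ such that
\[
\Delta_0\cap V=\emptyset,\qquad F(\Delta_0)\subset\C^+,\qquad g(F(\Delta_0\setminus\{0\}))\subset\Delta^*.
\]

By Proposition \ref{prop:root}\,(1), the identities
\begin{equation}\label{eq:identities}
\Phi_-(g(F(z)))=\Phi_-(F(z))+\frac1n,\qquad F(\Theta_2(F(z)))=z
\end{equation}
hold on a non-empty open set on which $z$, $F(z)$ and $g(F(z))$ all lie in $\Psi_-(\Gamma)$. The preimages of $Z$ under $F$ and $g\circ F$ are countable and closed in $\C^+\cup\Delta_0$. We can therefore avoid them with a circle $|z|=r$ in $\Delta_0$, and with a path in $\C^+$ from this open set to $ir$. By Lemma \ref{lem:continuation}, the identities \eqref{eq:identities} continue along this path, followed by any number of turns around the circle.

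The image of the circle under $g\circ F$ is a loop in $\Delta^*$. By Lemma \ref{lem:continuation}\,(2), the germ of $\Phi_-\circ g\circ F$ at $ir$ returns to itself after some number $N\ge1$ of turns. By \eqref{eq:identities} so does the germ of $\Phi_-\circ F$, and by Lemma \ref{lem:continuation}\,(1) so does the germ of $\Theta_2\circ F$.

The last germ is a branch of $F^{-1}$. By Lemma \ref{lem:lift}, it continues along every path in $\Delta_0\setminus\{0\}$. We thus obtain a single-valued holomorphic function $\theta$ on a punctured disc around $0$ such that
\[
F(\theta(s))=s^N.
\]
The function $\theta$ takes each value at most $N$ times, so by Picard's theorem its singularity at $0$ is not essential. It is not removable, because $F$ has no zeros. It is not a pole either: otherwise $F(z)\to0$ as $z\to\infty$, whereas $F(iy)\sim iy$. This contradiction proves the theorem.
\end{proof}

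\begin{rem}
Soong and Hasebe \cite[Theorem 1.1 and Corollary 1.2]{SH26} proved that $I(\rhd)$ is weakly closed and contains every weak limit of powers $\lambda_n^{\rhd k_n}$ with $k_n\to\infty$. Hence no normal distribution is such a limit, and each normal distribution has a weak neighborhood disjoint from $I(\rhd)$. In particular, the symmetric classical stable laws of index close to $2$ are not in $I(\rhd)$. By the central limit theorem, neither are the sufficiently high classical convolution powers of any centered non-degenerate distribution with finite variance.
\end{rem}

\end{document}
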